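\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\ts{\tilde\sigma}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}

\title{On the determination of the local volatility from option prices at a single maturity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the prices of European calls with one maturity $T$ determine a time-independent local volatility $\sigma$, or equivalently whether a time-homogeneous diffusion is determined by its law at one time. We prove that they do when $T$ is below a threshold which depends only on a priori $C^2$ bounds and on the drift. The volatility may be unknown on the whole line. The proof uses a lemma of Hopf type, applied at a single well-chosen strike. For the problem linearized at a constant volatility, we obtain uniqueness for every maturity and every bounded interval of strikes. We also show that, for general martingale diffusions, the answer is negative: two different smooth volatilities on an interval with absorbing ends can give the same law at time $T$, and so can two different birth-and-death martingales on six points.
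\end{abstract}

\section{Introduction and financial background}

The model of Black and Scholes \cite{BS} gives an asset a constant volatility. Observed option prices do not fit this assumption, and the simplest remedy is to let the volatility depend on the level of the asset. Writing the price as $S_t=S_0e^{Z_t}$, one obtains
\begin{equation}\label{sde}
dZ_t=\Big(\mu-\frac{\sigma^2(Z_t)}2\Big)dt+\sigma(Z_t)\,dW_t,\qquad Z_0=0.
\end{equation}
Here $W$ is a Brownian motion, $\sigma$ is the \emph{local volatility}, and $\mu=r-q$ is the difference between the interest rate and the dividend rate. Dupire \cite{Dup} observed that the price $C(t,x)$ of the call with maturity $t$ and strike $S_0e^x$ solves
\begin{equation}\label{dupire}
\frac{\partial C}{\partial t}-\frac{\sigma^2(x)}2\Big(\frac{\partial^2C}{\partial x^2}-\frac{\partial C}{\partial x}\Big)+\mu\frac{\partial C}{\partial x}+qC=0,\qquad C(0,x)=S_0(1-e^x)^+ .
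\end{equation}
This equation gives $\sigma$ when $\partial C/\partial t$ is known. However, markets quote many strikes and few maturities. Bouchouev and Isakov \cite{BI97,BI99} therefore asked whether $\sigma$ is determined by $C(T,\cdot)$ for one maturity $T$; see also \cite{Isa}.

The uniqueness results we know of require more information. In \cite{BI97,BI99} it is assumed either (i) that $\sigma$ is already known on a subinterval of the observed strikes, so that analyticity in time and Carleman estimates \cite{BK} can be used, or (ii) that the unknown part of $\sigma$ is confined to a sufficiently short interval. Bouchouev, Isakov and Valdivia \cite{BIV} treated the problem linearized at a constant $\sigma_0$, assuming (iii) that this interval is short compared with $\sigma_0\sqrt T$. Berestycki, Busca and Florent \cite{BBF} recovered $\int_0^x1/\sigma$ from the limit of the implied volatility as $T\to0$, which uses a sequence of maturities.

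The same question arises in probability, because $C(T,\cdot)$ encodes the law of $S_T$. Ekstr\"om, Hobson, Janson and Tysk \cite{EHJT}, and Noble \cite{Nob} for compactly supported laws, proved that every law with a finite mean is the law at time $T$ of a generalized time-homogeneous martingale diffusion. When $T$ is replaced by an independent exponential time, the diffusion is given by an explicit formula \cite{CHO}. For deterministic $T$, its uniqueness has, to our knowledge, remained open.

We prove uniqueness for each sufficiently short maturity, without (i) or (ii), and we remove (iii) for all maturities. We also give a negative answer to the general uniqueness question for martingale diffusions.

The uniqueness proof has some resemblance to an argument of Roques and Cristofol \cite{RC}, who determined the growth rate in a Fisher--KPP equation from the solution and its spatial derivative at one point. They replaced Carleman estimates by a sign argument. If the difference of two coefficients has one sign next to the observation point, then for small times Hopf's lemma forces the derivatives of the two solutions to differ at that point. They obtained the sign by assuming that the coefficients are piecewise analytic. In our problem only one time is available, but we are free to choose the point. We take it at, or close to, a maximum of
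\begin{equation}\label{defF}
F(x)=\int_0^x\Big(\frac1{\ts}-\frac1\sigma\Big),
\end{equation}
where $\sigma$ and $\ts$ are the two volatilities. At a maximum, the \emph{integrals} of $1/\ts-1/\sigma$ over the adjacent intervals have one sign on the left and the opposite sign on the right, however much the integrand oscillates. We show that this is enough for a conclusion of Hopf type.

Section \ref{sec:res} contains the statements. The uniqueness results are proved in Section \ref{sec:proofs}, and the counterexamples are built in Section \ref{sec:ex}. Section \ref{sec:disc} comments on the results and on their limits.

\section{Hypotheses and main results}\label{sec:res}

The constants $S_0>0$, $r$ and $q$ are known. For $L\ge1$, we consider volatilities in the class
\[
M_L:=\{\sigma\in C^2(\R):\ 1/L\le\sigma\le L,\ |\sigma'|\le L,\ |\sigma''|\le L\}.
\]
For $\sigma\in M_L$, equation (\ref{sde}) has a unique solution and $Z_T$ has a density. We set
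\[
C(T,x)=S_0e^{-rT}\,\E(e^{Z_T}-e^x)^+,\qquad Q(x)=\P(Z_T>x),
\]
so that
\begin{equation}\label{digital}
\frac{\partial C}{\partial x}(T,x)=-S_0e^{x-rT}Q(x).
\end{equation}
The corresponding quantities for $\ts\in M_L$ are written $\tilde C$ and $\tilde Q$. Our first result is the following.

\begin{theorem}\label{th1}
There is $T_0>0$, depending only on $L$ and $\mu$, with the following property. Let $0<T\le T_0$ and $\sigma,\ts\in M_L$. Let $\omega$ be a closed interval, bounded or not, which has nonempty interior and contains $0$. Assume that
\begin{equation}\label{hyp}
C(T,x)=\tilde C(T,x)\ \hbox{ for }x\in\omega,\qquad \sigma(x)=\ts(x)\ \hbox{ for }x\in\R\setminus\omega .
\end{equation}
Then $\sigma\equiv\ts$. In particular, taking $\omega=\R$, the map $\sigma\mapsto C(T,\cdot)$ is injective on $M_L$.
\end{theorem}

Near a constant volatility, no restriction on $T$ appears at first order. Let $g(t,x)=(2\pi t)^{-1/2}e^{-x^2/(2t)}$. By Duhamel's formula (see \cite{BIV}), the derivative of $\sigma\mapsto C(T,x)$ at a constant $\sigma_0$, in the direction $f$, is a positive function of $x$ times
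\[
\mathcal Af(x):=\int_0^{\sigma_0^2T}\!\!\int_\R g(s,w)\,g(\sigma_0^2T-s,x-w)\,f(w)\,dw\,ds .
\]

\begin{proposition}\label{prop}
Let $T,\sigma_0>0$ and let $\omega$ be a compact interval with nonempty interior. If $f\in L^\infty(\R)$ vanishes outside $\omega$ and $\mathcal Af=0$ in $\omega$, then $f=0$.
\end{proposition}

For general martingale diffusions, on the other hand, uniqueness fails.

\begin{theorem}\label{th2}
Let $T>0$.

(a) There are points $0<s_0<s_1<\dots<s_5$ and two birth-and-death martingales on these points, started at $s_1$ and absorbed at $s_0$ and $s_5$, which have different positive jump rates and the same law at time $T$.

(b) There are two different positive functions $\alpha,\tilde\alpha\in C^\infty([s_0,s_5])$ such that the solutions of $dX_t=\alpha(X_t)\,dW_t$ and $d\tilde X_t=\tilde\alpha(\tilde X_t)\,dW_t$, started at $s_1$ and stopped at $s_0$ and $s_5$, have the same law at time $T$.
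\end{theorem}

\begin{remarks}
\begin{itemize}
\item The threshold $T_0$ does not depend on $\omega$. No analyticity is assumed, and $\sigma-\ts$ may change sign infinitely often.
\item The proof of Theorem \ref{th1} only uses the equality of the derivatives (\ref{digital}), that is, of the prices of digital options.
\item The two models in Theorem \ref{th2} (b) give the same price to every European claim of maturity $T$. Because of the absorbing ends, they do not belong to a class $M_L$.
\end{itemize}
\end{remarks}

\section{Proofs}\label{sec:proofs}

Let $\tau>0$ and $a,c\in\R$, and set $\ell(w)=|w-a|+|w-c|$. We denote by $\xi^+$ and $\xi^-$ the maximum and the minimum of a Brownian bridge from $a$ to $c$ of duration $\tau$. By the reflection principle,
\begin{equation}\label{refl}
\frac{g(\tau,\ell(w))}{g(\tau,c-a)}=e^{-2(w-a)(w-c)/\tau}=
\begin{cases}\P(\xi^+>w)&\hbox{if }w\ge\max(a,c),\\ \P(\xi^-<w)&\hbox{if }w\le\min(a,c).\end{cases}
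\end{equation}
Between $a$ and $c$, $\ell(w)=|c-a|$. We also set
\begin{equation}\label{defk}
k(w)=k_{\tau,a,c}(w):=\int_0^\tau g(s,w-a)\,g(\tau-s,c-w)\,ds=\int_{\ell(w)}^\infty g(\tau,z)\,dz .
\end{equation}
The two integrals are equal because both have the Laplace transform $e^{-\sqrt{2\lambda}\,\ell(w)}/(2\lambda)$ with respect to $\tau$.

\begin{lemma}\label{lemk}
We have $\int k=\tau\,g(\tau,c-a)$ and $\int|k'|\le\sqrt{2\pi\tau}\,g(\tau,c-a)$. If $G\in C^2(\R)$ is bounded together with $G'$ and $G''$, then
\[
\frac12\int_\R k\,G''=g(\tau,c-a)\,\big\{\E[G(\xi^+)+G(\xi^-)]-G(a)-G(c)\big\}.
\]
\end{lemma}

\textbf{Proof of Lemma \ref{lemk}:} The first identity follows from the semigroup property of $g$. The derivative $k'$ equals $2g(\tau,\ell)$ for $w<\min(a,c)$, vanishes between $a$ and $c$, and equals $-2g(\tau,\ell)$ for $w>\max(a,c)$. Hence $\int|k'|=2\int_{|c-a|}^\infty g(\tau,z)\,dz\le e^{-(c-a)^2/(2\tau)}$, which is the stated bound. Finally, an integration by parts and (\ref{refl}) give
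\[
\frac{\frac12\int kG''}{g(\tau,c-a)}=\int_{\max(a,c)}^\infty\P(\xi^+>w)\,G'(w)\,dw-\int_{-\infty}^{\min(a,c)}\P(\xi^-<w)\,G'(w)\,dw ,
\]
and the right-hand side is the expression in braces. $\Box$

\

\underline{Proof of Theorem \ref{th1}:} We assume $T\le1$. The letter $K$ and the symbol $O(\cdot)$ refer to constants which depend only on $L$ and $\mu$, and $\|\cdot\|$ is the supremum norm on $\R$. Let $F$ be given by (\ref{defF}). For $\theta\in[0,1]$ we set
\[
\frac1{\sigma_\theta}=\frac{1-\theta}\sigma+\frac\theta{\ts},\qquad d_\theta(x)=\int_0^x\frac1{\sigma_\theta}=d_0(x)+\theta F(x).
\]
Then $1/L\le\sigma_\theta\le L$ and $|\sigma_\theta'|+|\sigma_\theta''|\le K$. Let $Z^\theta$ solve (\ref{sde}) with volatility $\sigma_\theta$. By It\^o's formula, $Y^\theta=d_\theta(Z^\theta)$ solves $dY^\theta=b_\theta(Y^\theta)\,dt+dW$ with $Y^\theta_0=0$, where
\begin{equation}\label{defb}
b_\theta(d_\theta(x))=\frac\mu{\sigma_\theta(x)}-\frac{\sigma_\theta(x)+\sigma_\theta'(x)}2 .
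\end{equation}
Thus $b_\theta\in C^1(\R)$ and $|b_\theta|+|b_\theta'|\le K$. We write $Q_\theta(x)=\P(Y_T^\theta>d_\theta(x))$, so that $Q_0=Q$ and $Q_1=\tilde Q$. By (\ref{digital}) and (\ref{hyp}),
\begin{equation}\label{eqQ}
Q_0(x)=Q_1(x)\quad\hbox{for all }x\in\omega .
\end{equation}
Since $F'=0$ outside $\omega$ and $0\in\omega$, projection onto $\omega$ gives the following property:
\begin{equation}\label{proj}
\hbox{for each }x\in\R\hbox{ there is }\bar x\in\omega\hbox{ with }|\bar x|\le|x|\hbox{ and }F(\bar x)=F(x).
\end{equation}

\

\textit{Step 1: The function $F$ is bounded.}

\

We have $|Y^\theta_T-W_T|\le KT$. For $x\in\omega$, (\ref{eqQ}) then gives
\[
\P(W_T>d_0(x)+KT)\le Q_0(x)=Q_1(x)\le\P(W_T>d_1(x)-KT).
\]
Hence $F(x)\le2KT$, and in the same way $F(x)\ge-2KT$. By (\ref{proj}), these bounds hold on $\R$.

\

\textit{Step 2: A lemma of Hopf type.}

\

For $x\in\R$, let $\xi^\pm$ be the extrema of the bridge from $0$ to $d_\theta(x)$ of duration $T$. We define an average of $F$ by
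\[
\Pi_\theta F(x):=\frac12\,\E\big[F(d_\theta^{-1}(\xi^+))+F(d_\theta^{-1}(\xi^-))\big].
\]

\begin{lemma}\label{hopf}
There is $K_0=K_0(L,\mu)$ such that, if
\[
F(x)-\Pi_\theta F(x)>K_0\sqrt T\,\|F\|\quad\hbox{for all }\theta\in[0,1],
\]
then $Q_1(x)<Q_0(x)$.
\end{lemma}

\textbf{Proof of Lemma \ref{hopf}:} We fix $\theta$, and set $y=d_\theta(x)$, $b=b_\theta$ and $G=F\circ d_\theta^{-1}$. The functions $G$, $G'$ and $G''$ are bounded, $G(0)=0$ and $G(y)=F(x)$.

We first compute $\dot b:=\partial_\theta b_\theta$. We have $\partial_\theta\sigma_\theta=-\sigma_\theta\,G'\circ d_\theta$, and therefore $\partial_\theta\sigma_\theta'=-\sigma_\theta'\,G'\circ d_\theta-G''\circ d_\theta$. Differentiating (\ref{defb}) in $\theta$, we obtain
\begin{equation}\label{bdot}
\dot b=\frac12G''+\beta\,G'-b'\,G,\qquad\hbox{where }\ \beta\circ d_\theta=\frac\mu{\sigma_\theta}+\frac{\sigma_\theta+\sigma_\theta'}2 .
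\end{equation}
Note that $|\beta|+|\beta'|\le K$. By Step 1, $\dot b$ is bounded uniformly in $\theta$.

Let $B$, $V_\pm$, $P_\pm$, $p$ and $\hat p$ be associated with $b$ as in Appendix A. We apply Lemma \ref{lemA} (c) to the drifts $b_\theta$ and $b_{\theta'}$, divide by $\theta'-\theta$, and let $\theta'\to\theta$. By Lemma \ref{lemA} (a), the density of $Y^{\theta'}$ is continuous in $\theta'$ and bounded by $Ke^{K|w|}g(s,w)$. Also, $\hat p(t,\cdot,\cdot)\le K/\sqrt t$. Dominated convergence thus applies. Taking into account the displacement of the level $d_\theta(x)$, we find
\begin{equation}\label{dQ}
\frac{\partial Q_\theta}{\partial\theta}(x)=e^{B(y)}\big\{\mathcal I-P_+(T,0,y)\,G(y)\big\},
\end{equation}
where
\[
\mathcal I=\int_0^T\!\!\int_\R P_+(s,0,w)\,P_-(T-s,y,w)\,\dot b(w)\,dw\,ds .
\]

For $0<\tau\le1$ and $a,c\in\R$, let $\Lambda(\tau,a,c)=\int k_{\tau,a,c}\,\dot b$. We insert (\ref{bdot}) and use
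\[
\int k\,(\beta G'-b'G)=-\int G\,\big(\beta k'+(\beta'+b')k\big).
\]
Lemma \ref{lemk} then gives
\begin{equation}\label{Lam}
\Lambda(\tau,a,c)=g(\tau,c-a)\big\{\E[G(\xi^+)+G(\xi^-)]-G(a)-G(c)+O(\sqrt\tau\,\|F\|)\big\},
\end{equation}
where $\xi^\pm$ now refer to $(\tau,a,c)$. In particular,
\begin{equation}\label{Lam2}
|\Lambda(\tau,a,c)|\le K\|F\|\,g(\tau,c-a).
\end{equation}
The derivatives of $F$ do not appear in these bounds. This is the essential point.

We now replace $P_+$ and $P_-$ in $\mathcal I$ by their Duhamel expansions (\ref{duh}), and carry out the integration in $(s,w)$ by means of (\ref{defk}). With
\[
n_+(s,a)=V_+(a)P_+(s,0,a),\qquad n_-(t,c)=V_-(c)P_-(t,y,c),
\]
we obtain
\begin{align*}
\mathcal I={}&\Lambda(T,0,y)-\int_0^T\!\!\int n_+(s,a)\,\Lambda(T-s,a,y)\,da\,ds-\int_0^T\!\!\int n_-(t,c)\,\Lambda(T-t,0,c)\,dc\,dt\\
&+\iint_{s,t>0,\ s+t<T}\ \iint n_+(s,a)\,n_-(t,c)\,\Lambda(T-s-t,a,c)\,da\,dc\,ds\,dt .
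\end{align*}
Here $|n_+(s,a)|\le Kg(s,a)$ and $|n_-(t,c)|\le Kg(t,c-y)$. By (\ref{Lam2}) and the semigroup property, the last three terms are $O(T\|F\|)\,g(T,y)$. Moreover, $P_+(T,0,y)=g(T,y)(1+O(T))$. Using (\ref{Lam}) for the first term, we conclude from (\ref{dQ}) that
\begin{equation}\label{key}
\frac{\partial Q_\theta}{\partial\theta}(x)=2e^{B(y)}g(T,y)\,\big\{\Pi_\theta F(x)-F(x)+O(\sqrt T\,\|F\|)\big\}.
\end{equation}
Let $K_0$ be the constant in this remainder. Under the hypothesis of the lemma, $\partial_\theta Q_\theta(x)<0$ for all $\theta\in[0,1]$. $\Box$

\

\textit{Step 3: Two lower bounds for the averaging kernel.}

\

Let $\Pi_\theta(x,\cdot)$ be the probability measure against which $F$ is integrated in $\Pi_\theta F(x)$. We set
\[
I=[-L\sqrt T,L\sqrt T],\qquad I'=[2L^3\sqrt T,3L^3\sqrt T],\qquad\kappa=e^{-24L^8},
\]
and we let $\nu$ be the uniform probability on $I'$. We claim that, for every $\theta$,
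\begin{align}
\Pi_\theta(x,I)&\ge2/5&&\hbox{for all }x\in\R,\label{D1}\\
\Pi_\theta(x,\cdot)&\ge\kappa\,\nu&&\hbox{for all }x\in I.\label{D2}
\end{align}

Let $y=d_\theta(x)$. If $y\ge0$, then (\ref{refl}) gives $\P(\xi^-<-\sqrt T)\le e^{-2}$. Thus $d_\theta^{-1}(\xi^-)\in I$ with probability at least $1-e^{-2}>4/5$. If $y\le0$, the same is true of $\xi^+$. This proves (\ref{D1}).

If $x\in I$, then $|y|\le L^2\sqrt T$. Also, $d_\theta(I')\subset[2L^2\sqrt T,3L^4\sqrt T]$. At a point $w$ of this last interval, the density of $\xi^+$ is
\[
\frac{2(2w-y)}T\,e^{-2w(w-y)/T}\ \ge\ \frac{6L^2\kappa}{\sqrt T}.
\]
Since $d_\theta'\ge1/L$ and $|I'|=L^3\sqrt T$, we get $\Pi_\theta(x,\cdot)\ge3L^4\kappa\,\nu$. This proves (\ref{D2}).

\

\textit{Step 4: The function $F$ vanishes.}

\

Assume that $F\not\equiv0$. Since $F(0)=0$, we have $\sup F-\inf F\ge\|F\|$. Exchanging $\sigma$ and $\ts$ changes $F$ into $-F$, so we may assume that
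\[
D:=\sup F-\int F\,d\nu\ \ge\ \|F\|/2 .
\]
There are two possibilities.
\begin{itemize}
\item[(i)] $\sup_IF>\sup F-\kappa D/2$. By (\ref{proj}), there is $x_*\in I\cap\omega$ with $F(x_*)>\sup F-\kappa D/2$. By (\ref{D2}), $\Pi_\theta F(x_*)\le\sup F-\kappa D$.
\item[(ii)] $\sup_IF\le\sup F-\kappa D/2$. By (\ref{D1}), $\Pi_\theta F\le\sup F-\kappa D/5$ on $\R$. By (\ref{proj}), there is $x_*\in\omega$ with $F(x_*)>\sup F-\kappa D/10$.
\end{itemize}
In both cases we have found a point $x_*\in\omega$, independent of $\theta$, such that
\[
F(x_*)-\Pi_\theta F(x_*)>\frac{\kappa D}{10}\ge\frac\kappa{20}\,\|F\|\quad\hbox{for all }\theta\in[0,1].
\]
Let $T_0=\min\{1,(\kappa/(20K_0))^2\}$. If $T\le T_0$, Lemma \ref{hopf} gives $Q_1(x_*)<Q_0(x_*)$, in contradiction with (\ref{eqQ}). Therefore $F\equiv0$, that is, $\sigma\equiv\ts$. $\Box$

\

\underline{Proof of Proposition \ref{prop}:} Let $\tau=\sigma_0^2T$ and $F(x)=\int_0^xf$. We have $\mathcal Af(x)=\int k_{\tau,0,x}\,f$. By (\ref{defk}), the derivative of $k_{\tau,0,x}(w)$ in $x$ is $\mathrm{sgn}(w-x)\,g(\tau,\ell(w))$. Using (\ref{refl}) as in the proof of Lemma \ref{lemk}, we get
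\[
(\mathcal Af)'(x)=g(\tau,x)\,\big\{\E[F(\xi^+)+F(\xi^-)]-2F(x)\big\},
\]
where $\xi^\pm$ are the extrema of the bridge from $0$ to $x$. This continuous function vanishes on $\omega$.

The function $F$ is constant on each side of $\omega$, so it attains its maximum at some $x_*\in\omega$. At this point, $F(\xi^+)=F(\xi^-)=\max F$ almost surely. Now $0$ belongs to the support of the law of $\xi^+$ or of $\xi^-$. Hence $\max F=F(0)=0$. Likewise $\min F=0$, and so $f=0$. $\Box$

\section{Construction of the counterexamples}\label{sec:ex}

This section proves Theorem \ref{th2}. After a change of time scale, we may take $T=1$. As in \cite{EHJT}, we study the map from the speed measure of a finite chain to its law by means of degree theory. The new point is that the Jacobian of this map changes sign.

\subsection{Birth-and-death martingales}\label{sub:bd}

Given $s_0<\dots<s_5$, we set $c_j=1/(s_{j+1}-s_j)$. Given $m\in(0,\infty)^4$, we consider the chain $X$ which starts at $s_1$, is absorbed at $s_0$ and $s_5$, and jumps from $s_j$ to $s_{j-1}$ and $s_{j+1}$ with rates $c_{j-1}/m_j$ and $c_j/m_j$, for $1\le j\le4$. It is a martingale, and $m$ is its speed measure. We set
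\[
\Phi(m)=\big(\P(X_1=s_j)\big)_{1\le j\le4}.
\]
The probabilities of $s_0$ and $s_5$ are affine functions of $\Phi(m)$, because the total mass and the mean are fixed. Thus $\Phi(m)$ determines the law of $X_1$. It belongs to the open convex set $\Delta\subset\R^4$ on which all six probabilities are positive.

We call \emph{Jacobi matrix} a real symmetric tridiagonal matrix $J$ whose entries $J_{j,j+1}$ are positive. For such a matrix we set $u(J)=e^Je_1$ and
\[
N(J)_{ij}:=\frac{\partial u_i}{\partial J_{jj}}=\int_0^1(e^{(1-t)J})_{ij}\,(e^{tJ})_{j1}\,dt .
\]
Let $A$ be the $4\times4$ Jacobi matrix with $A_{jj}=-c_{j-1}-c_j$ and $A_{j,j+1}=c_j$. It is negative definite. Let $\mathbf M=\mathrm{diag}(m)$ and $J(m)=\mathbf M^{-1/2}A\mathbf M^{-1/2}$.

\begin{lemma}\label{lemjac}
The determinants of $\Phi'(m)$ and $N(J(m))$ have the same sign. Moreover, $\Phi:(0,\infty)^4\to\Delta$ is proper.
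\end{lemma}

\textbf{Proof of Lemma \ref{lemjac}:} The vector $p(t)=(\P(X_t=s_j)/m_j)_j$ solves $\mathbf Mp'=Ap$ and equals $\mathbf M^{-1/2}e^{tJ(m)}\mathbf M^{-1/2}e_1$. Its primitive $z(t)=\int_0^tp$ solves $\mathbf Mz'=Az+e_1$, and $\Phi(m)=Az(1)+e_1$. The derivative $\dot z$ of $z$ with respect to $m_j$ solves $\mathbf M\dot z'=A\dot z-p_je_j$ with $\dot z(0)=0$. Duhamel's formula gives
\[
\Phi'(m)=m_1^{-1/2}\,(-A)\,\mathbf M^{-1/2}\,N(J(m))\,\mathbf M^{-1},
\]
which proves the first assertion.

Suppose now that all six probabilities are at least $\delta>0$. In order to reach $s_5$ by time $1$, the chain must leave each $s_j$, $1\le j\le 4$, within a unit time of its first visit. Hence $\delta\le(c_{j-1}+c_j)/m_j$, which bounds $m_j$ from above.

For the lower bound, let $\varphi_n$ be an $\mathbf M$-orthonormal basis with $-A\varphi_n=\lambda_n\mathbf M\varphi_n$. Then $p_j(1)=\sum_ne^{-\lambda_n}\varphi_n(1)\varphi_n(j)$, while $(-A)^{-1}=\sum_n\lambda_n^{-1}\varphi_n\varphi_n^{T}$. Since $e^{-\lambda}\le1/\lambda$, the Cauchy--Schwarz inequality bounds $p_j(1)$ in terms of $A$ only. As $\delta\le m_jp_j(1)$, this bounds $m_j$ from below. $\Box$

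\subsection{A negative Jacobian}

We build a Jacobi matrix by adding one site at a time. Each new site has a large diagonal entry and an exponentially weak coupling. The purpose is to make each observation respond to a prescribed group of sites.

Let $J$ be a fixed $n\times n$ Jacobi matrix. For large $\lambda$ and for $\varepsilon>0$, we set
\[
J^+=\begin{pmatrix}J&\varepsilon e_n\\ \varepsilon e_n^T&\lambda\end{pmatrix},\qquad R=(\lambda-J)^{-1}.
\]
The Neumann series gives, as $\lambda\to\infty$,
\begin{equation}\label{res}
R_{ij}=\lambda^{-1-|i-j|}\big(\gamma_{ij}+O(1/\lambda)\big),\qquad\frac{\partial R_{ij}}{\partial J_{ll}}=R_{il}R_{lj},\qquad\frac{\partial R_{ij}}{\partial\lambda}=O(R_{ij}/\lambda).
\end{equation}
Here $\gamma_{ij}>0$ is the product of the off-diagonal entries of $J$ between $i$ and $j$, with $\gamma_{ii}=1$. In this subsection, the constants in $O(\cdot)$ may depend on $J$.

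\begin{lemma}\label{lemadd}
Assume that $\varepsilon^2e^\lambda\le\lambda^6$. As $\lambda\to\infty$,
\begin{align*}
u_i(J^+)&=u_i(J)+\varepsilon^2e^\lambda R_{1n}R_{in}+O(e^{-\lambda/2})\qquad(i\le n),\\
u_{n+1}(J^+)&=\varepsilon e^\lambda\big(R_{1n}+O(e^{-\lambda/2})\big).
\end{align*}
The first derivatives of the remainders with respect to $J_{11},\dots,J_{nn}$ and $\lambda$, at fixed $\varepsilon$, are also $O(e^{-\lambda/2})$.
\end{lemma}

\textbf{Proof of Lemma \ref{lemadd}:} Let the diagonal entries of $J^+$ vary in complex discs of radius $1$, with $\varepsilon$ fixed. We expand $e^{J^+}$ in powers of $\varepsilon$ by iterating Duhamel's formula. For large $\lambda$, the term of order $l$ has norm at most $\varepsilon^le^{\lambda+1}/l!$. Only even orders contribute to $u_i$ for $i\le n$, and only odd orders contribute to $u_{n+1}$. The terms of orders $1$ and $2$ are
\[
\varepsilon\int_0^1e^{(1-s)\lambda}(e^{sJ})_{n1}\,ds,\qquad
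\varepsilon^2\iint_{s,t>0,\ s+t<1}(e^{tJ})_{in}\,e^{(1-s-t)\lambda}\,(e^{sJ})_{n1}\,ds\,dt .
\]
Extending the integrals to all $s,t>0$ changes these terms by $O(\varepsilon)$ and $O(\varepsilon^2)$, and yields $\varepsilon e^\lambda R_{1n}$ and $\varepsilon^2e^\lambda R_{1n}R_{in}$. The higher orders contribute $O(\varepsilon^3e^\lambda)$ and $O(\varepsilon^4e^\lambda)$. Since $\varepsilon^2\le\lambda^6e^{-\lambda}$, the expansions hold uniformly in the discs. Cauchy's estimates give the bounds on the derivatives. $\Box$

\begin{lemma}\label{lemneg}
There is a $4\times4$ Jacobi matrix $J_4$ with $\det N(J_4)<0$.
\end{lemma}

\textbf{Proof of Lemma \ref{lemneg}:} We apply Lemma \ref{lemadd} three times.

\

\textit{Step 1: Two sites.} Take $n=1$, $J=(0)$ and $\varepsilon^2e^\lambda=\lambda^3$. Then $N(J^+)_{11}=3+o(1)$ and $N(J^+)_{12}=\lambda-2+o(1)$. Fixing a large $\lambda$, we obtain a matrix $J_2$ with
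\begin{equation}\label{two}
2N(J_2)_{11}-N(J_2)_{12}<0 .
\end{equation}

\textit{Step 2: Three sites.} Take $J=J_2$ and $\varepsilon^2e^\lambda\gamma_{12}=\eta\lambda^4$, where $\eta>0$ is fixed. By (\ref{res}), the derivatives of $R_{12}R_{22}$ with respect to $J_{11}$ and $J_{22}$ are equivalent to $\gamma_{12}\lambda^{-4}$ and $2\gamma_{12}\lambda^{-4}$. Those of $R_{12}^2$ are $O(\lambda^{-5})$. The upper left $2\times2$ block of $N(J^+)$ therefore converges to
\[
N(J_2)+\eta\begin{pmatrix}0&0\\1&2\end{pmatrix}.
\]
The determinant of this limit is $\det N(J_2)+\eta\,(2N(J_2)_{11}-N(J_2)_{12})$, which is negative for large $\eta$ by (\ref{two}). Fixing first $\eta$ and then $\lambda$, we obtain a matrix $J_3$ such that the upper left $2\times2$ minor $\mathcal D$ of $N(J_3)$ is negative.

\

\textit{Step 3: Four sites.} Take $J=J_3$. Set $\zeta=\varepsilon^2e^\lambda R_{13}$, and choose $\varepsilon$ so that $\zeta=\eta\lambda^2$, for a new constant $\eta>0$. Then $\varepsilon^2e^\lambda=O(\lambda^5)$. Up to exponentially small remainders, which may be differentiated,
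\[
\varepsilon u_4(J^+)=\zeta,\qquad u_i(J^+)=u_i(J_3)+\zeta R_{i3}\quad(i\le3).
\]
At fixed $\varepsilon$, (\ref{res}) gives $\partial\zeta/\partial J_{jj}=O(\zeta/\lambda)$ and $\partial\zeta/\partial\lambda=\zeta(1+O(1/\lambda))$. Thus the fourth row of $N(J^+)$, multiplied by $\varepsilon/\zeta$, converges to $(0,0,0,1)$.

For $i\le3$, we subtract $\varepsilon R_{i3}$ times the fourth row from the $i$-th row. The last entry of the new row is $\zeta\,\partial_\lambda R_{i3}+o(1)$, which is bounded. Its other entries are
\[
N(J_3)_{ij}+\zeta R_{ij}R_{j3}+o(1),\qquad j\le3 .
\]
The term $\zeta R_{ij}R_{j3}$ tends to $\eta$ if $i=j=3$, and to $0$ otherwise. Consequently,
\[
\frac\varepsilon\zeta\,\det N(J^+)\ \longrightarrow\ \det\big(N(J_3)+\eta\,e_3e_3^T\big)=\det N(J_3)+\eta\,\mathcal D .
\]
This limit is negative for large $\eta$. It remains to fix $\eta$ and then $\lambda$. $\Box$

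\subsection{Two chains with the same law}\label{sub:two}

\underline{Proof of Theorem \ref{th2} (a):} Subtracting a multiple of the identity from $J_4$ multiplies $N(J_4)$ by a positive number. We may therefore assume that $J_4$ is negative definite. The vector
\[
h=(-J_4)^{-1}(e_1+e_4)=\int_0^\infty e^{tJ_4}(e_1+e_4)\,dt
\]
has positive entries. We set
\[
m_j^-=h_j^2,\qquad c_0=h_1,\qquad c_4=h_4,\qquad c_j=h_j\,(J_4)_{j,j+1}\,h_{j+1}\quad(1\le j\le3),
\]
and define the points by $s_0=1$ and $s_{j+1}=s_j+1/c_j$. The matrices $\mathrm{diag}(h)\,J_4\,\mathrm{diag}(h)$ and $A$ have the same off-diagonal entries and the same row sums, so they are equal. Hence $J(m^-)=J_4$, and $\det\Phi'(m^-)<0$ by Lemmas \ref{lemjac} and \ref{lemneg}.

Next, $J(m^-/t)=tJ_4$. As $t\to0$, the $j$-th column of $N(tJ_4)$ is $t^{j-1}(a_je_j+O(t))$, with $a_j>0$. Thus $\det\Phi'(m^+)>0$ for $m^+=m^-/t$ and $t$ small.

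The map $\Phi$ is smooth and proper, and $\Delta$ is connected. The number of preimages of a regular value, counted with the sign of the Jacobian, is therefore independent of that value \cite{OR}. By the inverse function theorem and Sard's theorem, there is a regular value which has a preimage with negative Jacobian, and another which has a preimage with positive Jacobian. They cannot both have exactly one preimage. Hence there are $m^0\ne\tilde m^0$ such that
\begin{equation}\label{pair}
\Phi(m^0)=\Phi(\tilde m^0),\qquad\det\Phi'(\tilde m^0)\ne0 .
\end{equation}
This proves (a). $\Box$

\

Part (b) follows from (\ref{pair}) by a perturbation argument, which is given in Appendix B.

\section{Discussion}\label{sec:disc}

Within a class $M_L$, the call prices at one sufficiently short maturity determine the local volatility. The reason is formula (\ref{key}). To leading order, the variation of a digital price compares the value of $F$ at the strike with an average of its values at the extrema of a Brownian bridge. Near a maximum of $F$ this comparison has a sign, and a single strike then separates the two models. Choosing the point in this way plays the role that piecewise analyticity plays in \cite{RC}.

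The averaging structure is exact for the linearization at a constant volatility, which is why Proposition \ref{prop} holds for all maturities. In general it is only approximate, and Theorem \ref{th2} shows that uniqueness can be lost. In particular, the diffusions constructed in \cite{EHJT,Nob} are not determined by their law at time $T$, even when that law has six atoms.

Two limitations should be stated. First, the value of $T_0$ given by the proof is very small, since we did not optimize the constant $\kappa$. Second, our smooth counterexample has absorbing barriers. We do not know whether uniqueness can fail for long maturities among volatilities which belong to a class $M_L$ on the whole line.

\section*{Appendix A: transition densities}

The following facts are classical; see \cite{KS} for the formulas of Girsanov and Feynman--Kac, and \cite{Sie} for the duality in (b). Let $b\in C^1(\R)$, with $b$ and $b'$ bounded. Set $B(w)=\int_0^wb$, $V_\pm=(b^2\pm b')/2$, and
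\[
P_\pm(t,a,w)=g(t,w-a)\,\E\exp\Big(-\int_0^tV_\pm(\beta_s)\,ds\Big),
\]
where $(\beta_s)$ is a Brownian bridge from $a$ to $w$ of duration $t$. Then $|\log(P_\pm/g)|\le t\|V_\pm\|$, and
\begin{equation}\label{duh}
P_\pm(t,a,w)=g(t,w-a)-\int_0^t\!\!\int_\R P_\pm(s,a,z)\,V_\pm(z)\,g(t-s,w-z)\,dz\,ds .
\end{equation}

\begin{lemma}\label{lemA}
Let $Y$ solve $dY=b(Y)\,dt+dW$.

(a) The transition density of $Y$ is $p(t,a,w)=e^{B(w)-B(a)}P_+(t,a,w)$.

(b) The function $v(t,w)=\P(Y_t>y\,|\,Y_0=w)$ satisfies $\partial_wv=\hat p(t,y,w):=e^{B(y)-B(w)}P_-(t,y,w)$.

(c) Let $b^*$ be another drift of the same kind, with process $Y^*$ and density $p^*$. If $Y_0=Y_0^*=0$, then
\[
\P(Y^*_T>y)-\P(Y_T>y)=\int_0^T\!\!\int_\R p^*(s,0,w)\,(b^*-b)(w)\,\hat p(T-s,y,w)\,dw\,ds .
\]
\end{lemma}

\textbf{Proof of Lemma \ref{lemA}:} Part (a) is Girsanov's formula, combined with It\^o's formula for $B(W_t)$.

For (b), the map $Y_0\mapsto Y_t$ is an increasing homeomorphism for each path of $W$. Its inverse is the flow of the equation with drift $-b$, driven by the Brownian motion $s\mapsto W_{t-s}-W_t$. Hence $v(t,\cdot)$ is the distribution function at time $t$ of the diffusion with drift $-b$ started at $y$. We then apply (a) to $-b$.

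For (c), $v$ is a bounded classical solution of $\partial_tv=\frac12\partial_w^2v+b\,\partial_wv$ for $t>0$, and $\partial_wv=O(t^{-1/2})$ for $t\le T$. We apply It\^o's formula to $v(T-s,Y^*_s)$, take expectations, and let $s\uparrow T$. $\Box$

\section*{Appendix B: smooth volatilities}

\underline{Proof of Theorem \ref{th2} (b):} We identify the vectors $m^0$ and $\tilde m^0$ of (\ref{pair}) with measures carried by $s_1,\dots,s_4$. A smooth positive density $m$ on $[s_0,s_5]$ is the speed measure of the diffusion with volatility $\alpha=\sqrt{2/m}$.

Let $H=H^1_0(s_0,s_5)$, with the scalar product $\int u'v'$. Let $\gamma\in H$ represent evaluation at $s_1$. This function is piecewise affine, and positive inside the interval. For a finite measure $m$, we define a bounded self-adjoint operator $\mathcal G_m$ on $H$ by $\langle\mathcal G_mu,v\rangle=\int uv\,dm$. Thus $-(\mathcal G_mu)''=u\,m$.

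Let $\Theta_l(z)=z^{-l}e^{-1/z}$ for $z>0$ and $\Theta_l(z)=0$ for $z\le0$. For smooth densities, as well as for the chains of Section \ref{sub:bd}, the expansion in Dirichlet eigenfunctions shows that the law of $X_1$ on $(s_0,s_5)$ is $p_m\,m$, where
\[
p_m=\Theta_1(\mathcal G_m)\gamma .
\]
For a chain, $p_m$ is piecewise affine, and positive inside the interval.

Let $E$ be the union of two short intervals adjacent to $s_0$ and $s_5$, at positive distance from $s_1,\dots,s_4$. For $\delta>0$, we choose smooth positive densities $m^\delta$ which equal $\delta$ on $E$ and converge weakly to $m^0$ as $\delta\to0$. We look for $w\in H^1(s_0,s_5)$, positive and different from $1$, such that
\begin{equation}\label{fix}
\mathcal F_\delta(w):=\frac{w\;p_{wm^\delta}}{p_{m^\delta}}=1 .
\end{equation}
By (\ref{pair}), the positive function $w^0=p_{m^0}/p_{\tilde m^0}\in H^1$ satisfies $w^0m^0=\tilde m^0$. Hence $\mathcal F_0(w^0)=1$ and $w^0\not\equiv1$.

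\

\textit{Step 1: The maps $\mathcal F_\delta$ converge to $\mathcal F_0$ in $C^1$ near $w^0$.} Bounded sets of $H^1$ are relatively compact in $C([s_0,s_5])$. The linear maps $w\mapsto\mathcal G_{wm^\delta}$, from $H^1$ to the bounded operators on $H$, therefore converge in norm as $\delta\to0$.

On the relevant spectra, $\Theta_l$ coincides with a smooth compactly supported function. Writing this function as a Fourier integral shows that $\mathcal G\mapsto\Theta_l(\mathcal G)$ is $C^1$ in operator norm, with a Lipschitz derivative. Thus the maps $w\mapsto\Theta_l(\mathcal G_{wm^\delta})\gamma\in H$ converge in $C^1$ near $w^0$ and near $1$.

On $E$ we have
\[
-p_{wm^\delta}''=\delta\,w\,\Theta_2(\mathcal G_{wm^\delta})\gamma .
\]
The maps $w\mapsto p_{wm^\delta}$ thus also converge in $C^1$ with values in $H\cap H^2(E)$. Division by $\gamma$ is bounded from this space to $H^1$, as one sees by writing $u(x)/(x-s_0)=\int_0^1u'(s_0+t(x-s_0))\,dt$, and similarly at $s_5$. Finally, $H^1$ is an algebra and $p_{m^0}/\gamma$ has a positive lower bound. This proves the claim.

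\

\textit{Step 2: Equation (\ref{fix}) has a solution.} The derivative $\mathcal F_0'(w^0)z$ is the sum of $z/w^0$ and of a term which depends only on $z(s_1),\dots,z(s_4)$. It is therefore a Fredholm operator of index $0$. Moreover,
\[
\mathcal F_0(w)(s_j)=\Phi_j(wm^0)/\Phi_j(m^0).
\]
If $\mathcal F_0'(w^0)z=0$, then (\ref{pair}) gives $z(s_j)=0$ for $1\le j\le4$, and then $z=0$. So $\mathcal F_0'(w^0)$ is invertible.

Fix a small closed ball around $w^0$, all of whose elements are positive and different from $1$. By Step 1, for small $\delta>0$ the map $w\mapsto w-\mathcal F_0'(w^0)^{-1}(\mathcal F_\delta(w)-1)$ is a contraction of this ball. Its fixed point solves (\ref{fix}).

\

\textit{Step 3: The solution is smooth.} Set $\tilde m=wm^\delta$, and assume that $w\in C^n([s_0,s_5])$. This is true for $n=0$. The identities $\Theta_l(\mathcal G_{\tilde m})\gamma=\mathcal G_{\tilde m}\Theta_{l+1}(\mathcal G_{\tilde m})\gamma$, used repeatedly, show that $p_{\tilde m}\in C^{n+2}$. In the same way, $p_{m^\delta}\in C^\infty$. Both functions are positive inside the interval and have simple zeros at its ends. Hence $w=p_{m^\delta}/p_{\tilde m}\in C^{n+1}$. By induction, $w\in C^\infty([s_0,s_5])$.

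\

We take $\alpha=\sqrt{2/m^\delta}$ and $\tilde\alpha=\sqrt{2/\tilde m}$, which are smooth, positive and different. By (\ref{fix}), the laws of the two diffusions at time $1$ agree on $(s_0,s_5)$. They have the same total mass and the same mean, so their atoms at $s_0$ and $s_5$ agree as well. $\Box$

\end{document}
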